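# On the Phase Transition for Learning in the Minority Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Minority Game, in which $N$ agents with $S$ random strategies each respond to one of $P\approx\alpha N$ public signals. Replica calculations predict a transition from an unpredictable to a predictable market, at $\alpha_c=0.3374\ldots$ when $S=2$. We prove this prediction for the discrete-time learning process with random signals, for every $S$, every learning rate and all initial scores. We also prove the predicted formulas for the predictability, for the fraction of frozen agents and, as the learning rate tends to zero, for the volatility above $\alpha_c$. For slow learning, we show that the critical point does not move when the random signals are replaced by the real market history, or when the linear payoff is replaced by the step payoff.

## 1. Introduction

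The Minority Game of Challet and Zhang [9] is a repeated game in which each of $N$ agents takes one of two sides and the smaller side wins. It grew out of Arthur's El Farol problem [1] and has become a standard model of a market with heterogeneous agents. Before each round the agents see one of $P$ signals. Each agent owns $S$ fixed random tables, called strategies, that turn the signal into an action, and favors those that have scored well so far.

Simulations [24, 5] show two regimes, governed by $\alpha=P/N$:

a) for small $\alpha$, the mean attendance vanishes for every signal, so the market is unpredictable;

b) for large $\alpha$, the signal predicts the attendance, and a positive fraction of the agents freeze on one strategy.

The analytic theory is due to Challet, Marsili and Zecchina [7, 20]. They passed to a continuous-time approximation in which the predictability decreases, and computed its minimum by the replica method. Coolen and Heimel [12] reached the same critical point with generating functionals. Both calculations use a linear payoff and the random signals proposed by Cavagna [4]. Real histories were treated with physics methods in [6, 11], and other payoffs were compared numerically in [18]. These derivations are not rigorous, and we know of no proof of the transition. Rigorous studies such as [16] concern the game without random strategy tables.

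This paper has two aims. The first is to prove the predictions of [7] for the learning process itself. Theorem 5.1 gives the critical point, the predictability and the frozen fraction at every learning rate, including deterministic best response. It gives the volatility above the critical point in the limit of slow learning.

The second aim is to go beyond the setting of [7]. Under slow learning, Theorem 5.3 shows that real histories have the same critical point, and Theorem 5.5 shows the same for the step payoff. For real histories combined with the step payoff we obtain only the unpredictable side of the transition. The fully deterministic game of [9] is not covered.

Our drift analysis resembles an argument of Bou Dagher, Perepelitsa and Zatorska [3] for a kinetic model of market entry. They observe that a lasting imbalance in attendance transports the propensities to extreme values, where the imbalance must change sign. To show that diffusion cannot undo this transport, they use an exponential test function carried by the flow, in a regime where transport dominates.

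In the Minority Game the imbalance is a vector with $P$ components, and its sign need not be reversible. The role of the sign is played by the position of the origin relative to the random polytope $Z$ of attainable mean attendances. If the origin lies inside $Z$, large scores produce a restoring drift and an exponential test function confines them. Otherwise, a test function moving with the transport shows that the mean attendance converges to the point of $Z$ nearest the origin. No closure hypothesis is needed. This step is related to Blackwell's approachability theorem [2] and to results on the escape velocity of convex descent [22, 15].

It remains to analyze $Z$. A geometric reading of the transition, by counting equations, appears in [8]. We use Gordon's comparison theorem [13, 25], the Lindeberg method [10, 17, 21] and a Kashin-type estimate in the spirit of [19].

Section 2 defines the game, and Section 3 reduces it to a process in $\mathbb R^P$. Section 4 contains the geometry of $Z$. Section 5 treats the long-time behavior.

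## 2. The learning process

We follow [20]. Fix $S\ge2$. Agent $i$ owns strategies $a_{i1},\dots,a_{iS}\in\{-1,1\}^P$, where $a_{is}^\mu$ is the action prescribed for the signal $\mu$. All entries are independent uniform signs, drawn before play begins. We write $a$ for the $P\times NS$ matrix with columns $a_{is}$. Each strategy has a score $U_{is}(t)$, whose initial value is arbitrary.

In round $t=0,1,\dots$ a signal $\mu(t)$ is announced. The agents then independently draw strategies $s_i(t)$ with probabilities
$$\pi_{is}(t)=\frac{e^{\Gamma U_{is}(t)}}{\sum_{s'}e^{\Gamma U_{is'}(t)}}.$$
Here $\Gamma\in(0,\infty]$ is the learning rate. For $\Gamma=\infty$, $\pi_i(t)$ is any distribution on the best-scoring strategies that is determined by the earlier rounds. The attendance and the new scores are
$$A(t)=\sum_i a^{\mu(t)}_{is_i(t)},\qquad U_{is}(t+1)=U_{is}(t)-\frac1N\,a_{is}^{\mu(t)}X(t).$$
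The payoff is *linear* if $X=A$, and it is the *step* payoff if $X=\sqrt N\operatorname{sgn}A$.

Signals are *random* if each $\mu(t)$ is uniform and independent of the past. They are *real histories* if $N$ is odd, $P=2^M$, and $\mu(t)$ is the string of the signs of the last $M$ attendances, with $\mu(0)$ arbitrary.

Let $n_\mu(t)$ count the rounds $k<t$ with $\mu(k)=\mu$. The *predictability* and the *volatility* are
$$H(t)=\sum_{\mu:\,n_\mu>0}\frac{n_\mu(t)}t\Big(\frac1{n_\mu(t)}\sum_{k<t,\ \mu(k)=\mu}X(k)\Big)^2,\qquad \sigma^2(t)=\frac1t\sum_{k<t}A(k)^2.$$
Agent $i$ is *frozen* if $s_i(t)$ is eventually constant. In the terminology of [3], $H(t)\to0$ is aggregate learning and freezing is sorting.

Throughout, $N\to\infty$ and $P/N\to\alpha\in(0,\infty)$. "With high probability" (w.h.p.) refers to the draw of $a$. "Almost surely" (a.s.) refers to the play for a given $a$. We write $\mathbb E_t$ for expectation given the rounds before $t$, and $\mathbb E'_t$ when $\mu(t)$ is also given. The norm $|\cdot|$ is Euclidean. Constants $c,C$ do not depend on $N$ unless we say so.

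## 3. Transport of the scores

All scores are functions of one vector,
$$y(t)=-\frac1N\sum_{k<t}X(k)\,e_{\mu(k)}\in\mathbb R^P,\qquad U_{is}(t)=U_{is}(0)+a_{is}\cdot y(t).$$
Its increments have norm at most $1$. Since $|y_\mu|\le n_\mu$, the definition of $H$ and the Cauchy–Schwarz inequality give
$$H(t)=\frac{N^2}{t}\sum_\mu\frac{y_\mu(t)^2}{n_\mu(t)},\qquad \frac{N^2|y(t)|_1^2}{t^2}\le H(t)\le\frac{N^2|y(t)|_1}{t}.\tag{3.1}$$

Let $\Delta\subset\mathbb R^S$ be the probability simplex. Define the polytope $Z$ and its support function by
$$Z=\{ax:\ x\in\Delta^N\},\qquad h(y)=\max_{z\in Z}z\cdot y=\sum_i\max_s a_{is}\cdot y.$$
Let $g^*$ be the point of $Z$ nearest the origin. Then
$$g^*\cdot(z-g^*)\ge0\quad\text{for all }z\in Z.\tag{3.2}$$

Put $g(t)=a\pi(t)\in Z$. If the signal $\mu$ is announced, then $A(t)$ is a sum of $N$ independent signs with mean $g_\mu(t)$ and variance
$$v_\mu(t)=\sum_i\Big(1-\big(\textstyle\sum_s\pi_{is}(t)a_{is}^\mu\big)^2\Big)\le N.$$
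For $\Gamma<\infty$ we also use the function
$$F(y)=\frac1\Gamma\sum_i\log\sum_s e^{\Gamma(U_{is}(0)+a_{is}\cdot y)}.$$

**Lemma 3.1.** *Let $K=2\sum_i\max_s|U_{is}(0)|+N\Gamma^{-1}\log S$. For every $\Gamma\in(0,\infty]$,*
$$g(t)\cdot y(t)\ge h(y(t))-K.\tag{3.3}$$
*If $\Gamma<\infty$, then $|F-h|\le K$, $\nabla F(y(t))=g(t)$, $|\partial_\mu F|\le N$ and $|\partial_\mu\partial_\nu F|\le\Gamma N$. Moreover,*
$$\mathbb E'_tF(y(t+1))-F(y(t))\le-\frac1N\,g_{\mu(t)}(t)\,\mathbb E'_tX(t)+\frac\Gamma{2N}\,\mathbb E'_tX(t)^2.\tag{3.4}$$

*Proof.* For $\Gamma<\infty$, the quantity $\Gamma^{-1}\log\sum_se^{\Gamma U_{is}}$ lies between $\max_sU_{is}$ and $\max_sU_{is}+\Gamma^{-1}\log S$. It exceeds $\sum_s\pi_{is}U_{is}$ by $\Gamma^{-1}$ times the entropy of $\pi_i$, which is at most $\log S$. Summing over $i$ gives (3.3) and $|F-h|\le K$. For $\Gamma=\infty$, use $\sum_s\pi_{is}U_{is}=\max_sU_{is}$.

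The derivative $\partial_\mu\partial_\nu F$ is $\Gamma$ times a sum of $N$ covariances of signs. Taylor's formula then gives (3.4). ∎

The two terms in (3.4) are the transport and the diffusion. We shall often use the martingale law of large numbers: an adapted process $W$ with bounded increments satisfies
$$W_t=\sum_{k<t}\mathbb E_k(W_{k+1}-W_k)+o(t)\quad\text{a.s.},\tag{3.5}$$
and likewise with $\mathbb E'_k$. The exponential test function enters through the following estimate, which goes back to Hajek [14].

**Lemma 3.2.** *Let $W_n$ be adapted, with $W_0$ constant and $|W_{n+1}-W_n|\le B$. Suppose that the conditional mean of $W_{n+1}-W_n$ is at most $-\delta<0$ whenever $W_n\ge L$. Then $\sup_n\mathbb Ee^{\theta W_n}<\infty$ for some $\theta>0$.*

*Proof.* We may assume $\delta\le B$. Take $\theta=\delta/(2B^2)$ and use $e^u\le1+u+u^2$ for $|u|\le1$. Separating the cases $W_n\ge L$ and $W_n<L$ gives
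$$\mathbb Ee^{\theta W_{n+1}}\le(1-\theta\delta/2)\,\mathbb Ee^{\theta W_n}+e^{\theta(L+B)}.\qquad∎$$

We call the play *confined* if $\sup_t\mathbb Ee^{\theta|y(t)|}<\infty$ for some $\theta>0$.

**Corollary 3.3.** *If the play is confined, then $H(t)\to0$ a.s. If also $\Gamma<\infty$, then a.s. no agent is frozen.*

*Proof.* The Borel–Cantelli lemma gives $|y(t)|=O(\log t)$, and (3.1) applies. Fatou's lemma gives $\liminf|y(t)|<\infty$, so $\sum_t\pi_{is}(t)=\infty$ when $\Gamma<\infty$. By the conditional Borel–Cantelli lemma, every strategy is used infinitely often. ∎

## 4. Geometric results

### 4.1. Order parameters

Let $\xi$ be a standard Gaussian vector in $\mathbb R^S$, and define
$$\alpha_c=\alpha_c(S)=\sup_q\frac{(\mathbb E\,\xi\cdot q(\xi))^2}{\mathbb E|q(\xi)|^2},$$
where $q$ ranges over measurable maps from $\mathbb R^S$ to $\Delta$.

For $\lambda>0$, let $p_\lambda(\xi)$ be the Euclidean projection of $\xi/\lambda$ onto $\Delta$. We have $\lambda p_\lambda(\xi)=(\xi-\tau\mathbf 1)_+$, where $\tau$ is chosen so that the coordinates sum to $\lambda$. Hence $\lambda^2\mathbb E|p_\lambda|^2$ increases strictly and continuously from $0$ to $\infty$. Fix $\lambda$ so that it equals $\alpha$, write $p=p_\lambda$, and set
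$$Q=\mathbb E|p(\xi)|^2,\qquad \ell=\sqrt{\alpha Q}-\mathbb E\,\xi\cdot p(\xi),\qquad \phi=\mathbb P\big(p(\xi)\text{ is a vertex of }\Delta\big).$$

**Lemma 4.1.** *(i) On any probability space, let $\zeta$ be square integrable with values in $\mathbb R^S$, let $x$ take values in $\Delta$, and put $x^*=p(\zeta)$. With $L^2$ norms and inner products,*
$$\sqrt\alpha\|x\|-\langle\zeta,x\rangle\ \ge\ \sqrt\alpha\|x^*\|-\langle\zeta,x^*\rangle+c\|x-x^*\|^2-\big|\sqrt\alpha-\lambda\|x^*\|\big|,\tag{4.1}$$
*where $c>0$ depends only on $\lambda$ and $S$.*

*(ii) We have $\ell<0$ for $\alpha<\alpha_c$ and $\ell>0$ for $\alpha>\alpha_c$. Also $0<\alpha_c\le(S-1)/2$.*

*Proof.* (i) The projection satisfies $\langle\zeta-\lambda x^*,x-x^*\rangle\le0$. Therefore
$$\sqrt\alpha(\|x\|-\|x^*\|)-\langle\zeta,x-x^*\rangle\ge(\sqrt\alpha-\lambda\|x^*\|)(\|x\|-\|x^*\|)+\lambda\big(\|x\|\|x^*\|-\langle x,x^*\rangle\big).$$
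Both norms lie in $[S^{-1/2},1]$. With $u=x/\|x\|$ and $u^*=x^*/\|x^*\|$, the last term is thus at least $\frac{\lambda}{2S}\|u-u^*\|^2$.

Since $\langle\mathbf 1,x\rangle=\langle\mathbf 1,x^*\rangle=1$, we have $\|x\|-\|x^*\|=\|x\|\|x^*\|\langle\mathbf 1,u^*-u\rangle$. It follows that $\|x-x^*\|\le(1+\sqrt S)\|u-u^*\|$, which proves (4.1).

(ii) Take $\zeta=\xi$ in (4.1). The last term vanishes, so
$$\ell=\min_q\Big(\sqrt{\alpha\,\mathbb E|q|^2}-\mathbb E\,\xi\cdot q\Big).$$
Replacing $q(\xi)$ by $q(-\xi)$ reverses the sign of $\mathbb E\,\xi\cdot q$, and $\mathbb E|q|^2\ge1/S$. This gives the sign of $\ell$.

Letting $q$ select the largest coordinate of $\xi$ shows that $\alpha_c>0$. Finally, let $\bar\xi$ be the average of the coordinates of $\xi$. Then
$$\mathbb E\,\xi\cdot q=\mathbb E(\xi-\bar\xi\mathbf 1)\cdot q\le\mathbb E(\xi-\bar\xi\mathbf 1)_+\cdot q,\qquad \mathbb E|(\xi-\bar\xi\mathbf 1)_+|^2=\frac{S-1}2,$$
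and the Cauchy–Schwarz inequality gives the upper bound. ∎

**Remark 4.2.** Let $\beta+1$ be the expected number of nonzero coordinates of $p(\xi)$. Gaussian integration by parts gives $\mathbb E\,\xi\cdot p=\beta/\lambda$. Hence $\ell=(\alpha-\beta)/\lambda$ and $\ell^2/\alpha=Q(1-\beta/\alpha)^2$. For $S=2$ and $u=\lambda/2$,
$$\beta=1-\phi=\operatorname{erf}u,\qquad \alpha=4u^2+(1-2u^2)\operatorname{erf}u-\frac{2u}{\sqrt\pi}e^{-u^2}.$$
Thus $\alpha_c=\operatorname{erf}u_c=0.3374\ldots$, where $\operatorname{erf}u_c=2-e^{-u_c^2}/(u_c\sqrt\pi)$. These are the replica equations of [7].

### 4.2. Main geometric result

Call agent $i$ *decided* if $s\mapsto a_{is}\cdot g^*$ has a unique minimizer.

**Theorem 4.3.**

*(i) If $\alpha<\alpha_c$, there is $r>0$ such that w.h.p. $h(y)\ge rN|y|$ for all $y$. In particular, $g^*=0$.*

*(ii) If $\alpha>\alpha_c$, then $|g^*|/N\to\ell$ in probability. For every Lipschitz $\psi:\Delta\to\mathbb R$ and $\eta>0$, there is $\delta>0$ such that w.h.p. every $x\in\Delta^N$ with $|ax|^2\le|g^*|^2+\delta N^2$ satisfies*
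$$\Big|\frac1N\sum_i\psi(x_i)-\mathbb E\psi(p(\xi))\Big|<\eta.\tag{4.2}$$

*(iii) If $\alpha>\alpha_c$ and $\eta>0$, then w.h.p. at least $(\phi-\eta)N$ agents are decided, and every $x\in\Delta^N$ with $ax=g^*$ has at most $(\phi+\eta)N$ components at vertices of $\Delta$.*

We first consider Gaussian strategies and then return to signs. For a nonempty deterministic compact set $D\subset\Delta^N$ and a $P\times NS$ matrix $b$, put
$$m_D(b)=N^{-2}\min_{x\in D}|bx|^2.$$
We use the standard fact that, for independent uniform signs or standard Gaussian entries, the operator norm satisfies $\mathbb E\|b\|^2\le CN$, and $\|b\|\le C\sqrt N$ w.h.p.

### 4.3. Gaussian strategies

Let $G\in\mathbb R^{P\times NS}$, $w\in\mathbb R^P$ and $\zeta\in\mathbb R^{NS}$ have independent standard Gaussian entries. Put $\Psi_D=\min_{x\in D}(|w||x|-\zeta\cdot x)_+$. The Gaussian min-max theorem [13, 25], applied to $|Gx|=\max_{|z|\le1}z\cdot Gx$, states that for every real $u$,
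$$\mathbb P\big(\min_D|Gx|<u\big)\le2\,\mathbb P(\Psi_D\le u),\qquad \mathbb P\big(\min_D|Gx|>u\big)\le2\,\mathbb P(\Psi_D\ge u).\tag{4.3}$$
The second inequality requires $D$ to be convex.

**Lemma 4.4.** *The following hold for $b=G$.*

*(a) If $\alpha>\alpha_c$, then $m_{\Delta^N}(b)\to\ell^2$ in probability.*

*(b) If $\alpha>\alpha_c$ and the set $D$ where (4.2) fails is nonempty, then w.h.p. $m_D(b)\ge\ell^2+\delta'$, for some $\delta'=\delta'(\psi,\eta)>0$.*

*(c) If $\alpha<\alpha_c$, there is $\varepsilon>0$ such that $m_D(b)\to0$ in probability for $D=\{x\in\Delta^N:\ x_{is}\ge\varepsilon\text{ for all }i,s\}$.*

*Proof.* Apply (4.1) with the uniform measure on the agents, so that $x_i^*=p(\zeta_i)$. By the law of large numbers, uniformly in $x\in\Delta^N$,
$$\frac1N(|w||x|-\zeta\cdot x)\ge\ell+c\|x-x^*\|^2-o(1),$$
and the left side equals $\ell+o(1)$ at $x^*$. Here $o(1)$ tends to zero in probability. Together with (4.3), this gives (a).

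We also have $N^{-1}\sum_i\psi(x_i^*)\to\mathbb E\psi(p)$. So if (4.2) fails at $x$, then $\operatorname{Lip}(\psi)\|x-x^*\|\ge\eta-o(1)$. The first inequality in (4.3) now gives (b).

For (c), put $q=(1-S\varepsilon)p+\varepsilon\mathbf 1$. Since $\ell<0$, we have $\sqrt{\alpha\mathbb E|q|^2}<\mathbb E\,\xi\cdot q$ for small $\varepsilon$. The choice $x_i=q(\zeta_i)$ shows that $\Psi_D=0$ w.h.p., and the second inequality in (4.3) applies. ∎

### 4.4. Passage to binary strategies

**Lemma 4.5.** *If $f$ is bounded and has three bounded derivatives, then $\mathbb Ef(m_D(a))-\mathbb Ef(m_D(G))\to0$, uniformly in $D$. Consequently, Lemma 4.4 also holds for $b=a$.*

*Proof.* Fix $\delta,\kappa>0$. Since $|x|\le\sqrt N$ on $D$, there is a $\delta\sqrt N$-net $\mathcal N\subset D$ with at most $(1+2/\delta)^{NS}$ points. Set
$$\Phi(b)=-\frac1{\kappa N}\log\sum_{x\in\mathcal N}e^{-\kappa|bx|^2/N}.$$
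Then
$$|\Phi(b)-m_D(b)|\le\frac{2\delta\|b\|^2}N+\frac S\kappa\log(1+2/\delta).$$
Taking $\delta$ small and then $\kappa$ large, it suffices to prove the claim for $\Phi$.

Fix an entry in row $\mu$, and let $\partial$ denote differentiation in it. Write $\langle\cdot\rangle$ for the average over $\mathcal N$ with weights $e^{-\kappa|bx|^2/N}$, and put $R(x)=1+|(bx)_\mu|/\sqrt N$. The first two derivatives of $|bx|^2/N$ are bounded by $2R/\sqrt N$ and $2/N$, and the third vanishes. Hence $|\partial^k\Phi|\le C_\kappa N^{-1-k/2}\langle R^k\rangle$ for $k\le3$, and
$$|\partial^3f(\Phi)|\le C_{\kappa,f}\,N^{-5/2}\langle R^3\rangle.$$

Let $\langle\cdot\rangle_0$ be the same average with row $\mu$ deleted from the weights. The deleted factor $e^{-\kappa(bx)_\mu^2/N}$ is a decreasing function of $R$. Chebyshev's association inequality therefore gives $\langle R^3\rangle\le\langle R^3\rangle_0$.

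Suppose that the fixed entry equals $u$ and the other entries are independent, each a uniform sign or a standard Gaussian. The weights in $\langle\cdot\rangle_0$ are independent of row $\mu$, and $|x|^2\le N$. Thus $\mathbb E\langle R^3\rangle_0\le C(1+|u|^3)$.

Signs and Gaussians have the same first two moments. By Taylor's formula, replacing one sign by a Gaussian changes $\mathbb Ef(\Phi)$ by $O(N^{-5/2})$. There are $O(N^2)$ entries, which proves the claim. Taking for $f$ smooth approximations of step functions transfers Lemma 4.4 to $a$, with a smaller $\delta'$. ∎

Parts (a) and (b) for $b=a$ prove Theorem 4.3(ii).

### 4.5. The interior ball and the decided agents

*Proof of Theorem 4.3(i).* Put $n=\lfloor S/2\rfloor N$. Lemma 4.1 gives $\alpha<\lfloor S/2\rfloor$, so $P\le(1-2\gamma)n$ for some $\gamma>0$ and all large $N$. Let $B$ be the $n\times P$ matrix with rows $(a_{i,2k-1}-a_{i,2k})/\sqrt2$, $k\le\lfloor S/2\rfloor$. Its entries are i.i.d., bounded and centered, with variance one.

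For such a matrix with $n'\ge P$ rows, Rudelson and Vershynin [23, Theorem 1.1] bound the least singular value:
$$\mathbb P\big(s_{\min}\le u(\sqrt{n'}-\sqrt{P-1})\big)\le(Cu)^{n'-P+1}+e^{-cn'},\qquad u>0.$$
Thus any fixed set of at least $(1-\gamma)n$ rows of $B$ has $s_{\min}\ge c_1\sqrt n$, except with probability $2e^{-c_2n}$. For small $\delta>0$, a union bound shows that w.h.p. this holds after deleting any $\lceil\delta n\rceil$ rows.

Given $y$, delete the $\lceil\delta n\rceil$ coordinates of $By$ of largest modulus. The others are bounded by $|By|_1/(\delta n)$. Therefore $c_1^2n|y|^2\le|By|_1^2/(\delta n)$, that is,
$$|By|_1\ge c_1\sqrt\delta\,n|y|.$$

By Lemmas 4.4(c) and 4.5, there is $x\in\Delta^N$ with all $x_{is}\ge\varepsilon$ and $|ax|/N\to0$ in probability. Within each pair of strategies $(2k-1,2k)$, move mass $\varepsilon$ to the one with the larger value of $a_{is}\cdot y$. The result is still in $\Delta^N$, so
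$$h(y)\ge ax\cdot y+\sqrt2\,\varepsilon|By|_1\ge rN|y|$$
w.h.p., for a suitable $r>0$. ∎

Part (iii) needs a bound on the coordinates of nearest points.

**Lemma 4.6.** *Let $D\subset\Delta^N$ be deterministic, compact and convex, and let $z$ be the point of $aD$ nearest the origin. Then $\mathbb P(|z_\mu|>u\sqrt N)\le2e^{-u^2/2}$ for all $\mu$ and $u>0$.*

*Proof.* Let $x'\in D$ minimize $\sum_{\nu\ne\mu}(ax)_\nu^2$, chosen as a function of the rows $\nu\neq\mu$. Then
$$|z|^2\le|ax'|^2\le(ax')_\mu^2+\sum_{\nu\ne\mu}z_\nu^2.$$
So $|z_\mu|\le|(ax')_\mu|$. Since $x'$ is independent of row $\mu$ and $|x'|^2\le N$, Hoeffding's inequality applies. ∎

*Proof of Theorem 4.3(iii).* For $0<\varepsilon<1$, let $\psi_\varepsilon(x)=\big(1-\varepsilon^{-1}(1-\max_sx_s)\big)_+$ on $\Delta$. This function equals $1$ at the vertices, and $\mathbb E\psi_\varepsilon(p)\downarrow\phi$ as $\varepsilon\downarrow0$. Part (ii) with small $\varepsilon$ gives the bound on the number of vertices.

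Now fix $x$ with $ax=g^*$. By part (ii), w.h.p. at least $(\phi-\eta/2)N$ agents satisfy $x_{is}>1-\varepsilon$ for some $s$. We show that few of them are undecided.

Let $Z_i$ be the polytope formed by the agents other than $i$, and let $z^{is}$ be the point of $a_{is}+Z_i$ nearest the origin. The nearest point of $d+Z_i$ is $d-\Pi_{-Z_i}(d)$, where $\Pi$ denotes projection. This is a $1$-Lipschitz function of $d$, and it equals $g^*$ for $d=\sum_{s'}x_{is'}a_{is'}$. Hence $x_{is}>1-\varepsilon$ implies
$$|z^{is}-g^*|\le2\varepsilon\sqrt P.$$

By (3.2), such an $s$ minimizes $a_{is}\cdot g^*$. If $i$ is undecided, then $(a_{is}-a_{is'})\cdot g^*=0$ for some $s'\ne s$, and so
$$|(a_{is}-a_{is'})\cdot z^{is}|\le4\varepsilon P.\tag{4.4}$$

The vector $z^{is}$ does not depend on $a_{is'}$. W.h.p. it satisfies $|z^{is}|\ge|g^*|\ge\ell N/2$ and, by Lemma 4.6, $|z^{is}|_\infty\le\sqrt N\log N$. Condition on everything except $a_{is'}$. The Berry–Esseen theorem then bounds the probability of (4.4) by $C\varepsilon+o(1)$.

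By Markov's inequality, the probability that more than $\eta N/2$ agents satisfy (4.4) for some $s\neq s'$ is at most $C\varepsilon/\eta+o(1)$. Since $\varepsilon$ is arbitrary, the proof is complete. ∎

## 5. Long-time behavior

### 5.1. Random signals

We can now establish the transition.

**Theorem 5.1.** *Consider random signals and the linear payoff. Let $\eta>0$. W.h.p., the following hold for all $\Gamma\in(0,\infty]$ and all initial scores.*

*(i) If $\alpha<\alpha_c$, the play is confined. In particular, $H(t)\to0$ a.s., and for $\Gamma<\infty$ a.s. no agent is frozen.*

*(ii) If $\alpha>\alpha_c$, then a.s. $H(t)$ converges,*
$$\Big|\lim_{t\to\infty}\frac{H(t)}N-\frac{\ell^2}\alpha\Big|\le\eta,$$
*and the fraction of frozen agents is within $\eta$ of $\phi$.*

*(iii) If $\alpha>\alpha_c$ and $\Gamma\le\Gamma_0$, where $\Gamma_0>0$ depends only on $\alpha,S,\eta$, then a.s.*
$$\limsup_{t\to\infty}\Big|\frac{\sigma^2(t)}N-\Big(\frac{\ell^2}\alpha+1-Q\Big)\Big|\le\eta.$$

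**Remark 5.2.** Parts (i) and (ii) need no smallness of $\Gamma$. Their proof uses the logit rule only through (3.3), apart from the Borel–Cantelli arguments about freezing.

*Proof.* For random signals and the linear payoff,
$$\mathbb E_t\big(y(t+1)-y(t)\big)=-\frac{g(t)}{NP}.\tag{5.1}$$

*Step 1. Confinement.* Let $\alpha<\alpha_c$. By (5.1), (3.3) and Theorem 4.3(i),
$$\mathbb E_t|y(t+1)|^2\le|y(t)|^2-\frac{2r}P|y(t)|+\frac{2K}{NP}+1.$$
For large $|y(t)|$, the right side is at most $(|y(t)|-r/(2P))^2$. By Jensen's inequality, Lemma 3.2 applies to $|y(t)|$. Corollary 3.3 completes the proof of (i).

*Step 2. The moving frame.* This step is valid for every $a$. Put
$$\tilde y(t)=y(t)+\frac{t\,g^*}{NP}.$$
Its increments have norm at most $2$ and conditional mean $-(g(t)-g^*)/(NP)$. By (3.3) and (3.2),
$$\tilde y(t)\cdot(g(t)-g^*)\ge h(y(t))-K-g^*\cdot y(t)\ge-K.$$
Consequently,
$$\mathbb E_t|\tilde y(t+1)|^2\le|\tilde y(t)|^2+\frac{2K}{NP}+\mathbb E_t|\tilde y(t+1)-\tilde y(t)|^2,\tag{5.2}$$
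and $\mathbb E|\tilde y(t)|^2=O(t)$.

Chebyshev's inequality and the Borel–Cantelli lemma give $\tilde y(n^2)/n^2\to0$ a.s. Since the increments are bounded,
$$\frac{y(t)}t\to-\frac{g^*}{NP}\quad\text{a.s.}\tag{5.3}$$
As $n_\mu(t)/t\to1/P$, (3.1) yields $H(t)\to|g^*|^2/P$. Theorem 4.3(ii) gives the formula in (ii).

*Step 3. Frozen agents.* By (5.3), $U_{is}(t)/t\to-a_{is}\cdot g^*/(NP)$. For a decided agent, one score therefore leads the others by a linearly growing margin. The probabilities of playing another strategy are summable, so the agent is frozen by the conditional Borel–Cantelli lemma.

Conversely, let $x$ be a limit point of $t^{-1}\sum_{k<t}\pi(k)$. Equations (3.5), (5.1) and (5.3) give $ax=g^*$. Applying (3.5) to the number of uses of each strategy shows that $x_i$ is a vertex for every frozen agent. Theorem 4.3(iii) now completes the proof of (ii).

*Step 4. Volatility.* Let $\Gamma\le1$, and let a bar denote the average over rounds $k<t$. Averaging (3.4) over the signal gives
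$$\mathbb E_tF(y(t+1))-F(y(t))\le-\Big(1-\frac\Gamma2\Big)\frac{|g(t)|^2}{NP}+\frac\Gamma2.$$
On the other hand, $F(y(t))\ge g^*\cdot y(t)-K=-t|g^*|^2/(NP)+o(t)$. By (3.5), for every $a$,
$$\limsup_{t\to\infty}\ \overline{|g|^2-|g^*|^2}\le\Gamma\big(|g^*|^2+NP\big)\quad\text{a.s.}\tag{5.4}$$

The averaged quantity is nonnegative, and the right side is w.h.p. at most $C\Gamma N^2$. Take $\delta$ from Theorem 4.3(ii), with $\psi(x)=|x|^2$ and tolerance $\eta/4$. Outside a set of rounds of upper density at most $C\Gamma/\delta$, the quantity $N^{-1}\sum_i|\pi_i(k)|^2$ is then within $\eta/4$ of $Q$.

By Hoeffding's inequality, w.h.p. $|a_{is}\cdot a_{is'}|\le\sqrt P\log N$ for all $i$ and $s\ne s'$. Hence, uniformly in $k$,
$$\frac{\mathbb E_kA(k)^2}N=\frac{|g(k)|^2}{NP}+\frac1{NP}\sum_\mu v_\mu(k)=\frac{|g(k)|^2}{NP}+1-\frac1N\sum_i|\pi_i(k)|^2+O\Big(\frac{\log N}{\sqrt P}\Big).$$
Averaging over $k$ and using (3.5) and (5.4) proves (iii). ∎

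### 5.2. Real histories

With real histories, the signal depends on earlier play and (5.1) is lost. The signals might avoid all the coordinates in which $g$ is large. We show that under slow learning they cannot.

**Theorem 5.3.** *Consider real histories and the linear payoff. W.h.p., the following hold for all $\Gamma\le N^{-7}$ and all initial data.*

*(i) If $\alpha<\alpha_c$, the play is confined. In particular, a.s. $H(t)\to0$ and no agent is frozen.*

*(ii) If $\alpha>\alpha_c$, then $\liminf_{t\to\infty}H(t)>0$ a.s.*

*(iii) If $\alpha<\alpha_c$ and the initial scores vanish, there is $\pi^\circ\in\Delta^N$, depending only on $a$, such that a.s.*
$$\limsup_{t\to\infty}\frac1t\sum_{k<t}|\pi(k)-\pi^\circ|\le\omega(\Gamma).$$
*Here $\omega$ depends on $a$ and tends to $0$ as $\Gamma\to0$. The same bound, with the same $\pi^\circ$, holds for random signals.*

**Remark 5.4.** Part (iii) is a rigorous form of the irrelevance of memory observed in [4]. According to [6], this irrelevance fails above $\alpha_c$. Part (ii) locates the transition but does not determine the order of $H$ in $N$. We have not optimized the exponent $7$.

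*Proof. Step 1. A small bias allows both outcomes.* Suppose that $|g_{\mu(t)}(t)|\le1/3$. We claim that each sign of $A(t)$ has conditional probability at least $1/32$.

Let $Y=A(t)-g_{\mu(t)}(t)$, and let $v$ be its variance. Since $N$ is odd, $|A(t)|\ge1$. Thus $v\ge8/9$, and $Y$ has the sign of $A(t)$. As $Y$ is a sum of independent centered variables bounded by $2$,
$$\mathbb E_tY^4\le3v^2+4v\le\tfrac{15}2v^2.$$
Hölder's inequality gives $(\mathbb E_t|Y|)^2\ge2v/15$. Since $\mathbb E_tY_\pm=\frac12\mathbb E_t|Y|$, each sign has probability at least $(\mathbb E_tY_\pm)^2/v\ge1/30$.

*Step 2. A large bias is found.* Let $0<\varepsilon\le1/3$ and $\Gamma NM\le\varepsilon$. Suppose that $|g_\nu(t)|>2\varepsilon$ for some history $\nu$. By Lemma 3.1, $g_\nu$ changes by at most $\Gamma N$ per round, so $|g_\nu(t+M)|>\varepsilon$.

Call round $k$ biased if $|g_{\mu(k)}(k)|>\varepsilon$. For $j\le M$, let $E_j$ be the event that one of the rounds $t,\dots,t+j-1$ is biased, or that their outcomes are the first $j$ symbols of $\nu$. On $E_j$, Step 1 shows that $E_{j+1}$ has conditional probability at least $1/32$. Hence $E_M$ has conditional probability at least $32^{-M}=P^{-5}$. On $E_M$, one of the rounds $t,\dots,t+M$ is biased.

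For $\Gamma\le1$ and the linear payoff, (3.4) gives
$$\mathbb E'_kF(y(k+1))-F(y(k))\le-\frac{g_{\mu(k)}(k)^2}{2N}+\frac\Gamma2.\tag{5.5}$$
Summing over $M+1$ rounds, we obtain
$$\mathbb E_tF(y(t+M+1))-F(y(t))\le\frac{\Gamma(M+1)}2-\frac{\varepsilon^2}{2NP^5}\,\mathbf 1\{|g(t)|_\infty>2\varepsilon\}.\tag{5.6}$$
Take $\varepsilon=1/3$, $\Gamma\le N^{-7}$ and $N$ large. The right side is then at most $-1/(20NP^5)$ whenever $|g(t)|_\infty>2/3$.

*Step 3. The two phases.* Let $\alpha<\alpha_c$. By (3.3) and Theorem 4.3(i), $|g(t)|\ge rN/2$ once $|y(t)|\ge2K/(rN)$. In that case $|g(t)|_\infty\ge rN/(2\sqrt P)>2/3$. Moreover,
$$rN|y|-K\le F(y)\le N\sqrt P|y|+K.$$
So Lemma 3.2 applies to $W_n=F(y(n(M+1)))$. The increments of $y$ are bounded, so the play is confined, which proves (i).

Let $\alpha>\alpha_c$. Then $|g(t)|_\infty\ge|g^*|/\sqrt P>2/3$ in every round. By (5.6) and the martingale law of large numbers, $\limsup F(y(t))/t<0$. Since $F(y)\ge-N|y|_1-K$, we get $\liminf|y(t)|_1/t>0$. Now (3.1) proves (ii).

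*Step 4. The common limit.* Let $\alpha<\alpha_c$ and $U(0)=0$. Write $F_1$ for $F$ with $\Gamma=1$. Then $g(t)=\nabla F_1(\Gamma y(t))$, and $\pi(t)$ is a fixed continuous function of $\Gamma y(t)$.

The Hessian of $F_1$ can vanish in a direction $u$ only if $a_{is}\cdot u$ is independent of $s$ for every $i$. This gives $h(u)+h(-u)=0$, so $u=0$. Thus $F_1$ is strictly convex and coercive. Let $\pi^\circ$ be the profile at its minimizer. Since $|\nabla F_1|\ge rN/2$ outside a ball, $\pi(t)$ is close to $\pi^\circ$ whenever $g(t)$ is small.

Sum (5.6) along each residue class modulo $M+1$, and use that $F$ is bounded below. For $\Gamma NM\le\varepsilon$, the rounds with $|g(t)|_\infty>2\varepsilon$ a.s. have upper density at most $\Gamma(M+1)NP^5/\varepsilon^2$. For random signals, (5.4) with $g^*=0$ bounds this density by $\Gamma NP/(4\varepsilon^2)$. Letting $\Gamma\to0$ and then $\varepsilon\to0$ proves (iii). ∎

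### 5.3. The step payoff

Our last theorem allows learning rates that do not depend on $N$.

**Theorem 5.5.** *(i) Let $\alpha<\alpha_c$. There is $C$ such that w.h.p. the following holds for both payoffs, all $\Gamma\le1$, all initial scores and every non-anticipating rule for the signals, including real histories:*
$$\limsup_{t\to\infty}\frac{H(t)}N\le C\big(\Gamma+N^{-1/2}\big)\quad\text{a.s.}$$

*(ii) Let $\alpha>\alpha_c$, and consider the step payoff with random signals. For every $\eta>0$ there are $c,\Gamma_0>0$ with the following property. For large $N$, with probability at least $1-\eta$ over $a$, we have $\liminf_{t\to\infty}H(t)/N\ge c$ a.s., for all $\Gamma\le\Gamma_0$ and all initial scores.*

Thus, along any sequence $\Gamma\to0$, the game with the step payoff and random signals also has its transition at $\alpha_c$. The proof compares the mean of the attendance with the mean of its sign.

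**Lemma 5.6.** *Let $A$ be a sum of $N$ independent signs, with $m=\mathbb EA$ and $b=\mathbb E\operatorname{sgn}A$. Then $mb\ge-C_1$ for an absolute constant $C_1$. If $\varepsilon\in(0,1]$, $N\ge N_0(\varepsilon)$ and $|m|\ge\varepsilon\sqrt N$, then $mb\ge\varepsilon|m|/2$.*

*Proof.* We may assume that $m>0$ and that the variance $v$ is positive. We have $b\ge1-2\,\mathbb P(A\le0)$. The Chebyshev and Berry–Esseen inequalities give
$$b\ge1-\frac{2v}{m^2},\qquad b\ge\operatorname{erf}\Big(\frac m{\sqrt{2v}}\Big)-\frac C{\sqrt v}.$$
If $b<0$, the first bound gives $m<\sqrt{2v}$, and the second then gives $mb\ge-\sqrt2C$.

Now let $m\ge\varepsilon\sqrt N$. If $v\le\varepsilon^2N/4$, the first bound gives $b\ge1/2$. Otherwise the second gives $b\ge0.68\,\varepsilon-2C/(\varepsilon\sqrt N)$, because $v\le N$. ∎

*Proof of Theorem 5.5.* (i) For the step payoff, (3.4) and Lemma 5.6 bound the drift of $F$ by $C_1N^{-1/2}+\Gamma/2$. By (3.5) and Theorem 4.3(i),
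$$rN|y(t)|\le t\big(C_1N^{-1/2}+\Gamma/2\big)+o(t).$$
Here $|y_\mu|\le n_\mu/\sqrt N$, so (3.1) gives $H(t)/N\le\sqrt{NP}\,|y(t)|/t$. The claim follows.

For the linear payoff, use (5.5) and the fact that $F$ is bounded below. They give
$$\limsup_{t\to\infty}\frac1t\sum_{k<t}g_{\mu(k)}(k)^2\le\Gamma N.$$
Write $-Ny_\mu(t)=\sum_{k<t,\ \mu(k)=\mu}g_\mu(k)+R_\mu(t)$. Then $R_\mu(t)=o(t)$ by (3.5), and $|R_\mu|\le2Nn_\mu$. Hence $R_\mu^2/(tn_\mu)\to0$. By (3.1) and the Cauchy–Schwarz inequality, $\limsup H(t)\le2\Gamma N$.

(ii) W.h.p., $|g^*|\ge\ell N/2$ and $|z|\le C_2N$ for all $z\in Z$. Split $g^*=g'+g''$, where $g'$ keeps the coordinates of modulus at most $L\sqrt N$. By Lemma 4.6 and Markov's inequality, we can fix $L$ so that $C_2|g''|\le\ell^2N/8$ with probability at least $1-\eta/2$. On these events, (3.2) gives
$$L\sqrt N\,|z|_1\ge z\cdot g'\ge|g^*|^2-C_2N|g''|\ge\frac{\ell^2N^2}8\quad\text{for all }z\in Z.$$

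For a small fixed $\varepsilon>0$, the coordinates with $|z_\mu|<\varepsilon\sqrt N$ contribute at most half of $|z|_1$. Let $b_\mu(t)$ be the conditional mean of $\operatorname{sgn}A(t)$ when the signal is $\mu$. Lemma 5.6 yields
$$\frac1P\sum_\mu g_\mu(t)b_\mu(t)\ge c_2\sqrt N-C_1.$$
By (3.4), the drift of $F$ is at most $-c_2/2$ when $\Gamma\le c_2/2$ and $N$ is large.

Since $F(y)\ge-C_2N|y|-K$, (3.5) gives $\liminf|y(t)|/t\ge c_2/(2C_2N)$. Finally, $n_\mu(t)/t\to1/P$ and (3.1) give $\liminf H(t)\ge c_2^2P/(4C_2^2)$. ∎

**Remark 5.7.** The moving frame also gives the time scale of learning in Theorem 5.1. Suppose that the initial scores and $1/\Gamma$ are bounded, so that $K=O(N)$. W.h.p. $|z|\le CN$ on $Z$, so $\mathbb E_tA(t)^2\le CN$ and the last term of (5.2) is $O(1/N)$. Therefore
$$\frac1{NP}\,\mathbb E\,\Big|\frac Pt\sum_{k<t}A(k)e_{\mu(k)}-g^*\Big|^2\le\frac{CP}t.$$
The mean attendances thus reach any fixed accuracy, on their natural scale $\sqrt N$, after $O(P)$ rounds.
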